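\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\QQ}{\mathscr Q}
\renewcommand{\O}{\mathscr O}
\newcommand{\R}{\mathfrak R}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\catqot}{/\!\!/}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
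\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title[The moduli space of framed Hitchin pairs]
{A short construction of the moduli space of framed Hitchin pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schmitt's theorem that semistable framed
Hitchin pairs on a projective manifold have a projective moduli space.
Existence and projectivity both follow from the finiteness of one
Gieseker map, which has the characteristic vector among its components.
One clause of the original statement, that the stable locus is a fine
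moduli space, is false in general. We determine exactly where it holds.

\medskip\noindent
2020 \emph{Mathematics Subject Classification}: 14D20, 14D22, 14L24.
\end{abstract}
\maketitle

\section*{Introduction}

Moduli spaces of sheaves with a twisted endomorphism are usually
obtained in two stages. Geometric Invariant Theory produces a
quasi-projective scheme, and a separate argument shows that the Hitchin
map is proper. For the second stage, Nitsure \cite{Ni} and Yokogawa
\cite{Yo2} use the elementary modifications of Langton \cite{La}.
Simpson \cite{Si} uses the spectral correspondence, for which the
components of the endomorphism have to commute.

A framed Hitchin pair $(\E,\eps,\phi,\psi)$ on a projective manifold $X$
combines an arbitrary twisted endomorphism
$\phi\colon\E\to\E\otimes\G$ of a torsion free sheaf with a framing
$\psi\colon\E\to\HH$ and a homogenizing scalar $\eps$. The main theorem
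of Schmitt's paper \cite[Thm.~1.7]{Sch2} provides projective moduli
spaces for these objects; see \cite{SY} for a recent application. In his
proof, $[\eps,\phi]$ is a point of a projective bundle over a Quot
scheme. Non-invariant subsheaves and nilpotent endomorphisms then enter
the Hilbert--Mumford criterion, and each needs its own asymptotic
estimate. For $\dim X>1$, properness requires an adaptation of Langton's
method in addition, the details of which are omitted in \cite{Sch2}.
Among the later methods for such problems, that of \cite{Sch3} passes
through the theory of decorated tuples of sheaves, the functorial one of
\cite{ACK} takes properness from Langton's theorem, and the stack
theoretic one of \cite{HHJ} does not by itself give projectivity.

In this note, we carry out the two stages at once. We apply all words of
length at most $(\rk\E)^2$ in the components of $\phi$ to the sections
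of $\E(n)$, and we record the determinants of the resulting sections,
their images under $\psi$, and the traces of the words. Then only
invariant subsheaves occur in the Hilbert--Mumford criterion, which
reduces to the single identity \eqref{weight}. Moreover, if the recorded
data have a semistable limit along a curve, the same sections span a
$\phi$-invariant lattice, and the limit sheaf defined by this lattice is
already semistable. So we need no elementary modifications, no second
twist to polarize the Quot scheme, and no analysis of sheaves with
torsion. We use standard results on boundedness, quotients and matrix
invariants, which are stated in the Preliminaries. We use no result of
\cite{Sch2}, nor the existence of moduli spaces of framed modules or
Higgs sheaves.

Most of the ingredients are known. The plan of proving that a map to a
semistable locus is finite is Gieseker's \cite{Gi}, and it is followed
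in \cite[\S2]{Sch2} for oriented pairs on curves. Letting products of
$\phi$ act on the sections is an idea of Yokogawa \cite{Yo1} and Simpson
\cite{Si}. We handle framings as Huybrechts and Lehn do \cite{HL1}, and
boundedness by Nitsure's argument \cite{Ni}. The extension of a sheaf by
a lattice is the preliminary step in \cite{La}; invariant lattices serve
as the starting point for the modifications in \cite{Ni} and \cite{Yo2}.
For compactification by a $\C^*$-quotient, see \cite{Sch1}, \cite{dC},
and the references in the latter. Our contribution is the observation
that the traces and the maps $\psi\circ\phi_w$ make the Gieseker map
finite, with no commutativity assumption and in any dimension.

We prove all assertions of \cite[Thm.~1.7]{Sch2} in their original
generality, with one necessary exception. The stable locus is claimed
there to be a fine moduli space. However, a stable pair with $\eps=0$
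can have a non-trivial self-equivalence, and then there is no universal
family (Example~\ref{Counter}). We show that the stable locus is a
coarse moduli space, and we find the largest open subscheme of it which
is fine. This subscheme contains all stable pairs with $\eps\ne0$.

\section*{Preliminaries}

All schemes are noetherian schemes over $\C$. The following data are
fixed throughout:
\begin{itemize}
\item a connected smooth projective scheme $X$ of dimension $d\ge1$,
      with an ample line bundle $\O_X(1)$;
\item a Hilbert polynomial $P$ of rank $r\ge1$;
\item a locally free sheaf $\G$, with an injection
      $\G\subset\O_X(m)^{\oplus u}$ (one always exists);
\item a torsion free coherent sheaf $\HH$;
\item a polynomial $\sigma\in\Q[t]$ of degree less than $d$ with
      positive leading coefficient.
\end{itemize}
We put $p:=(P-\sigma)/r$. Polynomials are ordered by their values at
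large arguments, and $\P(\,\cdot\,)$ denotes the space of lines. Let $c$
be the leading coefficient of the Hilbert polynomial of $\O_X$. We
normalize the slope of a torsion free sheaf $\F\neq0$ by
\[
P_\F(t)=c\,\rk\F\cdot\bigl(t^d+d\,\mu(\F)\,t^{d-1}+\cdots\bigr).
\]
This is an increasing affine function of the usual slope, and
$\mu(\F(k))=\mu(\F)+k$. The extreme slopes of the Harder--Narasimhan
filtration are $\mu_{\max}$ and $\mu_{\min}$.

\subsection*{\textsc{Bounded families}}

\begin{Thm}\label{Standard}
{\rm i) (Maruyama)} The torsion free sheaves with Hilbert polynomial $P$
and with $\mu_{\min}$ above a given constant form a bounded family.

{\rm ii) (Grothendieck)} Given a bounded family of torsion free sheaves,
their saturated subsheaves with slope above a given constant form a
bounded family.

{\rm iii) (Le Potier, Simpson)} There is a constant $C$ such that every
slope semistable torsion free sheaf $\F$ of rank at most $r$ satisfies
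$h^0(\F)\le c\,\rk\F\cdot\max\{0,\mu(\F)+C\}^d$.
\end{Thm}

\begin{proof}
See \cite{HL2}, Thm.~3.3.7, Lemma~1.7.9, and Thm.~3.3.1, applied with a
very ample power of $\O_X(1)$.
\end{proof}

\begin{Cor}\label{Few}
For every $a$, there are $b\le a$ and $n_0$ with the following property.
If $\F\ne0$ is torsion free with $\rk\F\le r$, $\mu_{\max}(\F)\le a$,
and $\mu_{\min}(\F)\le b$, then $h^0(\F(n))<\rk\F\cdot p(n)$ for all
$n\ge n_0$. In particular, $P_\F<\rk\F\cdot p$.
\end{Cor}

\begin{proof}
Part iii), applied to the Harder--Narasimhan factors of $\F(n)$, gives
\[
h^0(\F(n))\le c\,\bigl((\rk\F-1)(n+a+C)^d+(n+b+C)^d\bigr)
\qquad\text{for } n\ge-b-C.
\]
The right hand side has the same leading term as $\rk\F\cdot p(n)$. For
$b\ll0$, its next coefficient is smaller.
\end{proof}

\subsection*{\textsc{Constructions in families}}

Let $\E$ and $\E'$ be $S$-flat coherent sheaves on $S\times X$. There is
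a coherent sheaf $\mathscr C$ on $S$ such that $\Spec\Sym\mathscr C$
represents the functor $T\mapsto\Hom(\E_T,\E'_T)$, and
$\Proj\Sym\mathscr C$ classifies the line bundles $\mathscr L$ on $T$
with a fibrewise non-zero map $\E_T\to\E'_T\otimes\mathscr L$
\cite[7.7.8, 7.7.9]{EGA}. We suppress pullbacks along projections.

Suppose that the fibres of $\E$ are torsion free of rank $r$. Then $\E$
is locally free outside a closed set of codimension at least two in each
fibre. Since $\O_{S\times X}$ has depth at least two along this set,
sections of locally free sheaves extend uniquely across it. We thus
obtain a canonical map $\bigwedge^r\E\to\det\E$, as well as traces and
characteristic polynomials of twisted endomorphisms of $\E$. By
uniqueness, they commute with base change.

\subsection*{\textsc{Good quotients}}

Let $G$ be a reductive group acting on separated schemes of finite type.
We use the Hilbert--Mumford criterion and the following facts from
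\cite{MFK}. For a linearized ample line bundle on a scheme which is
projective over an affine one, the semistable locus has a good quotient,
namely $\Proj$ of the ring of invariant sections. A good quotient is
categorical. It induces on each closed invariant subscheme a good
quotient onto a closed subscheme. Each of its fibres contains exactly
one closed orbit.

\begin{Prop}\label{Quot}
Let $\pi\colon Y\to Y\catqot G$ be a good quotient.

{\rm i)} If $f\colon Y'\to Y$ is finite and equivariant, then $Y'$ has a
good quotient, and it is finite over $Y\catqot G$.

{\rm ii)} For each closed point $y$, there is a one parameter subgroup
$\la$ of $G$ such that $\lim_{t\to0}y\cdot\la(t)$ exists and has a
closed orbit.

{\rm iii)} If $y$ has a closed orbit and trivial stabilizer, then $\pi$
is an \'etale locally trivial principal $G$-bundle over a neighbourhood
of $\pi(y)$.
\end{Prop}

\begin{proof}
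For i), take the relative spectrum of the coherent algebra
$(\pi_*f_*\O_{Y'})^G$; compare \cite[Lemma~5.1]{Ram}. Part ii) is
\cite[Thm.~1.4]{Ke}, applied over an affine neighbourhood of $\pi(y)$.
Part iii) is a case of Luna's slice theorem \cite[Thm.~4.2.12]{HL2}.
\end{proof}

\subsection*{\textsc{Words in matrices}}

For matrices $x_1,\dots,x_u$ and a word $w$ of length $|w|$ in the
letters $1,\dots,u$, let $x_w$ be the corresponding product. Let $W$ be
the set of words of length at most $r^2$, including the empty word, and
let $W_+$ be the set of non-empty words in $W$.

\begin{Thm}[Procesi \cite{Pr}, Razmyslov \cite{Raz}]\label{Traces}
The algebra of polynomial invariants of any finite number of complex
$(r\times r)$-matrices under simultaneous conjugation is generated by
the traces of products of at most $r^2$ factors.
\end{Thm}

\begin{Lem}\label{Words}
Let $x_1,\dots,x_u$ be $(r\times r)$-matrices over a field $K\supset\C$.

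{\rm i)} If a $\C$-subalgebra $O\subset K$ contains $\Tr x_w$ for all
$w\in W_+$, then $\sum_{w\in W}O\,x_w$ is stable under multiplication
by the $x_i$.

{\rm ii)} These traces are all zero if and only if $x_w=0$ for all
sufficiently long words $w$.
\end{Lem}

\begin{proof}
Apply Theorem~\ref{Traces} to the invariant $\Tr(x_wy)$ of $u+1$ generic
matrices, and keep the terms of degree $|w|$ in the $x_i$ and of degree
one in $y$. Each term has exactly one factor involving $y$, of the form
$\Tr(x_vy)$ with $|v|<r^2$. Since the trace form is non-degenerate, we
get an identity
\[
x_w=\sum_{|v|<r^2}c_{w,v}\,x_v ,
\]
where $c_{w,v}$ is a polynomial in the traces of the words of $W_+$,
homogeneous of degree $|w|-|v|$ in the $x_i$. This proves i). It also
shows that $x_w=0$ for $|w|\ge r^2$ if the traces vanish. Conversely, if
all long products vanish, each $x_w$ with $w\in W_+$ is nilpotent.
\end{proof}

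\section{Framed Hitchin pairs}

\subsection*{\textsc{Definitions}}

We recall the moduli problem of \cite{Sch2}.

\subsubsection*{Pairs and families}

By a \emph{triple} $(\E,\phi,\psi)$, we mean a torsion free coherent
sheaf $\E$ with Hilbert polynomial $P$, a homomorphism
$\phi\colon\E\to\E\otimes\G$, and a non-zero homomorphism
$\psi\colon\E\to\HH$. The components $\phi_i\colon\E\to\E(m)$ of $\phi$
yield a map $\phi_w\colon\E\to\E(m|w|)$ for each word $w$. We call
$\phi$ \emph{nilpotent} if $\phi_w=0$ for all long words, that is, if
some iterate $\E\to\E\otimes\G^{\otimes i}$ vanishes.

A \emph{framed Hitchin pair} $(\E,\eps,\phi,\psi)$, or \emph{pair} for
short, is a triple together with a number $\eps\in\C$, such that
$\eps\ne0$ or $\phi$ is not nilpotent. An \emph{equivalence} to another
pair consists of an isomorphism $\rho\colon\E\to\E'$ and a number
$z\in\C^*$ with
\begin{equation}\label{equiv}
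\eps'=z\eps,\qquad
\phi'=z\,(\rho\otimes\id_\G)\circ\phi\circ\rho^{-1},\qquad
\psi'=\psi\circ\rho^{-1}.
\end{equation}
We call a pair \emph{rigid} if $(\id,1)$ is its only self-equivalence.

A \emph{family} over $S$ consists of an $S$-flat coherent sheaf $\E$ on
$S\times X$, a line bundle $\N$ on $S$, a section $\eps$ of $\N$, and
maps $\phi\colon\E\to\E\otimes\N\otimes\G$ and $\psi\colon\E\to\HH$,
such that the geometric fibres are pairs. Equivalence of families is
defined by \eqref{equiv}, with an isomorphism $z\colon\N\to\N'$. A pair
or a family is \emph{symmetric} if
$\phi\wedge\phi\colon\E\to\E\otimes\N^{\otimes2}\otimes\bigwedge^2\G$
is zero.

\subsubsection*{Characteristic vectors and polynomials}

Given a triple and a number $\eps$, put
\[
\xi:=\bigl(\eps,(\Tr\phi_w)_{w\in W_+}\bigr)\ \in\
\B:=\C\oplus\bigoplus_{w\in W_+}H^0\bigl(\O_X(m|w|)\bigr).
\]
By Lemma~\ref{Words}~ii) over the function field of $X$, these data form
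a pair if and only if $\xi\ne0$. Let $\C^*$ act on $\B$ with the weights
$1$ and $|w|$. The class of $\xi$ in
$\widehat\Xi:=(\B\setminus0)/\C^*$ is the \emph{characteristic vector}
of the pair.

For a symmetric pair, $\eps$ and the coefficients of $\det(t-\phi)$ form
an element of $\C\oplus\bigoplus_{i=1}^rH^0(S^i\G)$. It is non-zero,
because long products of commuting nilpotent matrices vanish. Its class
in the weighted projective space $\widehat\P$, formed with the weights
$1$ and $i$, is the \emph{characteristic polynomial} of the pair.

\subsection*{\textsc{Semistability and sectional semistability}}

A subsheaf $\F\subset\E$ is \emph{invariant} if
$\phi(\F)\subset\F\otimes\G$. Put $e(\F):=0$ if $\psi$ vanishes on $\F$,
and $e(\F):=1$ otherwise, and set
\[
\theta(\F):=P_\F-\rk\F\cdot p-e(\F)\,\sigma .
\]
Thus $\theta(0)=\theta(\E)=0$. A triple or a pair is
\emph{$\sigma$-semistable} if $\theta(\F)\le0$ for all invariant
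$\F\ne0,\E$, and \emph{$\sigma$-stable} if these inequalities are
strict. This is the definition of \cite{Sch2}, multiplied by $\rk\F$. We
omit the prefix $\sigma$ from now on.

A saturated subsheaf is invariant if and only if the $\phi_i$ preserve
its generic stalk. Saturation therefore preserves invariance. It also
preserves $e$, since $\HH$ is torsion free, and so it strictly increases
$\theta$ unless $\F$ is saturated. Hence it is enough to test saturated
subsheaves.

Given a large integer $n$, let $V$ be a vector space of dimension
$P(n)$. A \emph{marking} of a triple is any linear map
$j\colon V\to H^0(\E(n))$. Put $V_\F:=j^{-1}(H^0(\F(n)))$ and
\[
\theta_j(\F):=\dim V_\F-\rk\F\cdot p(n)-e(\F)\,\sigma(n).
\]
The marked triple is \emph{sectional semistable} if $\theta_j(\F)\le0$
for all saturated invariant $\F$, including $\F=0$.

\begin{Prop}\label{Sect}
The sheaves underlying semistable triples form a bounded family. For
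$n\gg0$, the following conditions on a marked triple are equivalent:
\begin{enumerate}
\item It is sectional semistable.
\item It is semistable, and $j$ is bijective.
\end{enumerate}
Under these conditions, a saturated invariant $\F$ has $\theta_j(\F)=0$
if and only if $\theta(\F)=0$. For such $\F$, in particular for $\E$,
the sheaf $\F(n)$ is globally generated and has no higher cohomology.
\end{Prop}

The proof is given in the paragraph on boundedness below.

\subsection*{\textsc{Jordan--H\"older filtrations and S-equivalence}}

In a semistable triple, call an invariant subsheaf \emph{tight} if
$\theta(\F)=0$. Tight subsheaves are saturated. If $\F'\subset\F$ are
invariant and $\F'$ is tight, then $\F/\F'$ inherits $\phi$. We give it
the framing induced by $\psi$ if $e(\F')=0$, and the zero framing
otherwise. Then $e(\F/\F')=e(\F)-e(\F')$, and so
$\theta(\F/\F')=\theta(\F)$, where $\theta$ is always formed with the
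same $p$. In a semistable pair, a chain of tight subsheaves from $0$ to
$\E$ has a \emph{graded pair}, the direct sum of its successive
quotients with the same $\eps$. A maximal chain is called a
\emph{Jordan--H\"older filtration}, and its graded pair is denoted by
$\gr$. Two semistable pairs are \emph{S-equivalent} if they have
equivalent $\gr$.

Let us check that $\gr$ does not depend on the chain. If $\F$ and $\F'$
are tight, the inequality $e(\F+\F')+e(\F\cap\F')\le e(\F)+e(\F')$ gives
$\theta(\F+\F')+\theta(\F\cap\F')\ge0$. So the sum and the intersection
are tight, equality holds, and the isomorphism
$\F/(\F\cap\F')\cong(\F+\F')/\F'$ respects the framings. The
Jordan--H\"older theorem for modular lattices now applies.

\begin{Rem}\label{Partial}
A chain of tight subsheaves is maximal if and only if none of its
quotients has a non-zero proper invariant subsheaf with $\theta=0$. A
maximal refinement of any given chain induces a chain with the same
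quotients in the graded pair of the given one. Hence this graded pair,
which will be seen to be semistable, is S-equivalent to the original
pair.
\end{Rem}

\subsection*{\textsc{The main result}}

Let $\FH^{ss}(S)$ and $\FH^{s}(S)$ be the sets of equivalence classes of
families of semistable and of stable pairs over $S$.

\begin{Thm}\label{Main}
{\rm i)} There are a projective scheme $\M^{ss}$ and a natural
transformation $\FH^{ss}\to\Hom(-,\M^{ss})$ through which every natural
transformation from $\FH^{ss}$ to the functor of points of a scheme
factors uniquely.

{\rm ii)} An open subscheme $\M^s\subset\M^{ss}$ is a coarse moduli
space for $\FH^s$. The rigid stable pairs form an open subscheme
$\M^0\subset\M^s$, which contains all stable pairs with $\eps\ne0$. An
open subscheme of $\M^s$ is a fine moduli space for the pairs it
parametrizes if and only if it is contained in $\M^0$.

{\rm iii)} The transformation in {\rm i)} identifies the S-equivalence
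classes of semistable pairs with the closed points of $\M^{ss}$.

{\rm iv)} The characteristic vector defines a proper morphism
$\M^{ss}\to\widehat\Xi$.

{\rm v)} There is a closed subscheme
$\M^{ss}_{\rm symm}\subset\M^{ss}$ such that {\rm i)--iii)} hold for
symmetric pairs with $\M^{ss}_{\rm symm}$ and its intersections with
$\M^s$ and $\M^0$. The characteristic polynomial defines a proper
morphism $\M^{ss}_{\rm symm}\to\widehat\P$.
\end{Thm}

\subsection*{\textsc{Proof of Theorem~\ref{Main}}}

\subsubsection*{Boundedness}

We first prove Proposition~\ref{Sect}. Take $b\le0$ and $n_0$ from
Corollary~\ref{Few} for $a=0$. Let $n\ge n_0$ be so large that
$p(n),\sigma(n)>0$.

Suppose that a marked triple has $\mu_{\min}(\E)<b-r|m|$. Let
$0=\E_0\subset\dots\subset\E_l=\E$ be the Harder--Narasimhan filtration,
with slopes $\mu_1>\dots>\mu_l$, and put $\mu_0:=\infty$. Let $i<l$ be
the largest index with $\mu_i-\mu_{i+1}>|m|$, and put $\QQ:=\E/\E_i$.
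Then $\Hom(\E_i,\QQ(m))=0$, so $\E_i$ is invariant. Also,
$\mu_{\max}(\QQ)\le\mu_l+r|m|<b$. From $P=rp+\sigma$ and
Corollary~\ref{Few}, we obtain
\[
\theta(\E_i)\ge\rk\QQ\cdot p-P_\QQ>0,\qquad
\theta_j(\E_i)\ge\rk\QQ\cdot p(n)-h^0(\QQ(n))>0 .
\]
So both kinds of semistability imply $\mu_{\min}(\E)\ge b-r|m|$. This
condition does not involve $n$, and by Theorem~\ref{Standard}~i) it
defines a bounded family. We restrict attention to this family.

Let $a'$ be a bound for $\mu_{\max}(\E)$, and let $b'$ belong to $a'$ as
in Corollary~\ref{Few}. Suppose that $j$ is bijective, and let $\F$ be
saturated and invariant. If $\F\ne0$ and $\mu(\F)\le b'$, the corollary
shows that $\theta(\F)$ and $\theta_j(\F)$ are both negative, once $n$
exceeds a uniform bound. The remaining $\F$, together with the sheaves
$\E$, form a bounded family by Theorem~\ref{Standard}~ii). For $n\gg0$,
their $n$-th twists are globally generated and without higher
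cohomology, so that $\theta_j(\F)=\theta(\F)(n)$. Only finitely many
polynomials $\theta(\F)$ occur here. Thus, for $n\gg0$ and bijective
$j$, the number $\theta_j(\F)$ and the polynomial $\theta(\F)$ always
have the same sign: negative, zero, or positive.

Finally, the inequality $\theta_j(0)\le0$ in (1) says that $j$ is
injective, and then $j$ is bijective because $h^0(\E(n))=P(n)$. \qed

\subsubsection*{The Gieseker space}

Let $J$ be the union of the connected components of $\Pic X$ which
contain $\det\E$ for some semistable triple. By boundedness, $J$ is
projective. Put
\[
\Lambda:=\bigoplus_{w\in W}\O_X(-n-m|w|).
\]
We now fix $n$ so large that Proposition~\ref{Sect} holds, that
$p(n),\sigma(n)>0$, and that $\mathscr D(rn+mk)$ has no higher
cohomology for $\mathscr D\in J$ and $0\le k\le r^3$. The bounded
families above are defined by conditions which are open in flat
families, so the same $n$ serves over every algebraically closed
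extension of $\C$. We therefore speak only of complex points.

With the help of a Poincar\'e bundle, the spaces
$\Hom(\bigwedge^r(V\otimes\Lambda),\mathscr D)$ form a vector bundle on
$J$. Let $Z_1\to J$ be its bundle of lines, and put
\[
Z:=Z_1\times\P\bigl(\Hom(V\otimes\Lambda,\HH)\bigr).
\]
Let $(h,z)\in\SL(V)\times\C^*$ act on the summand of $V\otimes\Lambda$
with index $w$ by $z^{|w|}h$. By composition, this gives a right action
on the projective scheme $Z$. It is linearized in the ample line bundle
\[
\mathfrak L:=\O\bigl(Np(n),N\sigma(n)\bigr)\otimes
(\text{a sufficiently ample line bundle on }J),
\]
where $N>0$ clears denominators. We write $Z^{ss}$ and $Z^s$ for the
semistable and the stable locus with respect to $\SL(V)$ alone.

A marked triple defines a homomorphism
\[
q\colon V\otimes\Lambda\lra\E,
\qquad\text{with components }\ \phi_w\circ j,\quad w\in W .
\]
Call the marked triple \emph{admissible} if $q$ is generically
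surjective and $\det\E\in J$. Then
\[
\tau:=\textstyle\bigwedge^rq\colon
\bigwedge^r(V\otimes\Lambda)\lra\det\E
\qquad\text{and}\qquad
\kappa:=\psi\circ q\colon V\otimes\Lambda\lra\HH
\]
are non-zero and define the \emph{Gieseker point}
$\gamma:=([\tau],[\kappa])\in Z$. By the Preliminaries, a flat family of
admissible marked triples defines a morphism from its base to $Z$.

\subsubsection*{The parameter space and the group action}

In the Quot scheme of $V\otimes\O_X(-n)$, consider the open subscheme of
torsion free quotients $\E$ with Hilbert polynomial $P$ and
$\det\E\in J$. Over it, the Preliminaries provide a quasi-projective
scheme $\R'$ which parametrizes in addition a number $\eps$, a map
$\phi\colon\E\to\E\otimes\G$, and a non-zero map $\psi\colon\E\to\HH$ up
to scalars. Its points give admissible marked triples. The group
$\SL(V)\times\C^*$ acts by
\[
(j,\eps,\phi,[\psi])\cdot(h,z)=(j\circ h,z\eps,z\phi,[\psi]),
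\]
and the \emph{Gieseker map} $g:=(\xi,\gamma)\colon\R'\to\B\times Z$ is
equivariant. On both sides, the action factors through
$\Gamma:=\PGL(V)\times\C^*$. Put
\[
Y:=(\B\setminus0)\times Z^{ss},\qquad
\R:=g^{-1}(Y),\qquad \R^s:=\R\cap\gamma^{-1}(Z^s).
\]

\subsubsection*{The semistable points and the proof of the main theorem}

For a one parameter subgroup $\la$ of $\SL(V)$, let $V^k$ be the
subspace on which $\la(t)$ acts by $t^k$, and let
$V_k:=\bigoplus_{i\le k}V^i$. The Hilbert--Mumford weight is denoted by
$\mu(\gamma,\la)$. The construction rests on the next two statements,
whose proofs follow that of the main theorem.

\begin{Thm}\label{SemStab}
The Gieseker point $\gamma$ of an admissible marked triple is
(semi)stable if and only if $j$ is bijective and the triple is
(semi)stable. If $\gamma$ is semistable, then $\mu(\gamma,\la)=0$ if and
only if there is a chain of tight subsheaves $\F_k$ with
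$V_k=V_{\F_k}$ for all $k$.
\end{Thm}

\begin{Prop}\label{Finite}
The morphism $g\colon\R\to Y$ is finite.
\end{Prop}

\emph{The quotient.}
The coordinates of $\B$ have positive $\C^*$-weights. The section ring
of $\mathfrak L$ is finitely generated, so after twisting the
linearization by a character, we may assume that all $\C^*$-weights in
$H^0(Z,\mathfrak L^k)$, $k>0$, are negative. Consider the graded ring
\[
I:=\bigoplus_{k\ge0}
\bigl(\C[\B]\otimes H^0(Z,\mathfrak L^k)\bigr)^{\SL(V)\times\C^*}.
\]
Its elements of positive degree vanish on $0\times Z$ and on
$\B\times(Z\setminus Z^{ss})$. At any point of $Y$, some coordinate of
$\B$ and some $\SL(V)$-invariant $\C^*$-eigensection of positive degree
are non-zero, and a product of suitable positive powers of the two lies
in $I$. So $Y$ is the semistable locus of $\B\times Z$ and has the good
quotient $\Proj I$. This is projective, because $I_0=H^0(Z,\O_Z)$ is
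finite dimensional. By Propositions~\ref{Finite} and \ref{Quot}~i),
there is a good quotient
\[
\pi\colon\R\lra\M^{ss}:=\R\catqot\Gamma ,
\]
and $\M^{ss}$ is projective.

\smallskip
\emph{Part} i).
By Theorem~\ref{SemStab} and Proposition~\ref{Sect}, the points of $\R$
are the semistable pairs with a bijective marking, and those of $\R^s$
are the stable ones. On $\R\times X$, we have the universal quotient
$\E'$ and a framing $\E'\to\HH\otimes\mathscr L$, with a line bundle
$\mathscr L$ on $\R$. The sheaf $\E'\otimes\mathscr L^{-1}$ carries a
family of pairs with $\N=\O_\R$, which we call \emph{tautological}. The
scalars of $\GL(V)$ act trivially on this sheaf. So the family is
$\Gamma$-equivariant, with $\C^*$ acting on $\N$ by scalars.

For any semistable family over $S$, the direct image $\mathscr V$ of
$\E(n)$ on $S$ is locally free, commutes with base change, and generates
$\E(n)$. An isomorphism $\P(V)\times S\cong\P(\mathscr V)$ amounts to a
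line bundle $\mathscr L$ with an isomorphism
$V\otimes\O_S\cong\mathscr V\otimes\mathscr L$. Hence $\R$ represents
the functor of semistable families with trivializations of
$\P(\mathscr V)$ and of $\N$, and $\Gamma$ acts by changing the
trivializations. For a given family, the trivializations form a Zariski
locally trivial principal $\Gamma$-bundle $S'\to S$ with an equivariant
morphism $S'\to\R$. Therefore, an invariant morphism $\R\to M$ induces a
natural transformation $\FH^{ss}\to\Hom(-,M)$. Evaluation on the
tautological family is inverse to this construction. Since $\pi$ is a
categorical quotient, i) follows.

\smallskip
\emph{Part} iii).
Let $x\in\R$, and let $\la$ be a one parameter subgroup of $\SL(V)$ with
$\mu(\gamma(x),\la)=0$. Let $(\F_k)$ be the chain from
Theorem~\ref{SemStab}, and let $\beta$ be the least $k$ with
$e(\F_k)=1$. The Rees module
\[
\bigoplus_{k\in\Z}\F_k\,t^k\ \subset\ \E[t,t^{-1}]
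\]
is an $\A^1$-flat coherent sheaf on $\A^1\times X$. Equip it with
$\eps$, $\phi$, the framing $t^{-\beta}\psi$, and the marking which
sends $v\in V^k$ to $j(v)t^k$. These sections generate its $n$-th twist,
as $V_k$ generates $\F_k(n)$. We obtain a morphism $\A^1\to\R'$ which
sends $t\neq0$ to $x\cdot\la(t)$, and $0$ to the graded pair of the
chain. Along it, $\xi$ is constant. The limit of $\gamma(x)\cdot\la(t)$
is semistable, because the weight is zero. Hence
$\lim_{t\to0}x\cdot\la(t)$ exists in $\R$ and represents the graded
pair.

Every chain of tight subsheaves arises from some $\la$. Thus a pair and
its $\gr$ have the same image in $\M^{ss}$, and so do any two
S-equivalent pairs.

Conversely, by Proposition~\ref{Quot}~ii), the closed orbit in the fibre
of $\pi$ through $x$ contains the limit of $x$ under a one parameter
subgroup $\la$ of $\SL(V)\times\C^*$. The $\C^*$-component of $\la$ is
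trivial, since $\xi$ has a limit in $\B\setminus0$. We have
$\mu(\gamma(x),\la)=0$, since $\gamma$ has a semistable limit. So the
limit is a graded pair, and it is S-equivalent to $x$ by
Remark~\ref{Partial}. Hence all pairs in a fibre of $\pi$ are
S-equivalent.

\smallskip
\emph{Part} ii).
A pair which is S-equivalent to a stable pair is equivalent to it. So,
by iii), every orbit in $\R^s$ is a whole fibre of $\pi$. It follows
that $\R^s$ is the preimage of the open subscheme
$\M^s:=\M^{ss}\setminus\pi(\R\setminus\R^s)$, and the argument for i)
shows that $\M^s$ is a coarse moduli space.

The stabilizer $\Gamma_x$ of $x\in\R^s$ is the group of
self-equivalences $(\rho,z)$ of the corresponding pair. Suppose that
$z=1$, and put $f:=\rho-\id$. The kernel and the image of $f$ are
invariant, and $\im f\subset\ker\psi\ne\E$. Since
\[
\theta(\ker f)+\theta(\im f)=\bigl(1-e(\ker f)\bigr)\sigma\ge0,
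\]
stability forces $f=0$. So $\Gamma_x$ embeds into the stabilizer of
$\xi(x)$ in $\C^*$. It is therefore finite, and trivial if $\eps\ne0$.

By Proposition~\ref{Quot}~iii), the rigid stable pairs form an open
subscheme $\M^0$, over which $\pi$ is a principal $\Gamma$-bundle. The
tautological family descends to $\M^0$. Given a family of rigid stable
pairs over $S$, the equivariant morphism $S'\to\R$ identifies $S'$ with
$S\times_{\M^0}\R$. On $S'$, the given family and the pullback of the
descended one are equivariantly equivalent, so they are equivalent over
$S$. Hence $\M^0$ and its open subschemes are fine moduli spaces.

Conversely, suppose that a neighbourhood of $\pi(x)$ in $\M^s$ is a fine
moduli space. The tautological family on the orbit $x\Gamma$ has a
constant classifying morphism, so it is equivalent to the constant
family. Comparing the trivializations of the two families, we get a
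section of the orbit map $\Gamma\to x\Gamma$. This map is a connected
\'etale covering of degree $|\Gamma_x|$. So $\Gamma_x$ is trivial.

\smallskip
\emph{Parts} iv) \emph{and} v).
The characteristic vector is an invariant morphism $\R\to\widehat\Xi$.
It descends to $\M^{ss}$, and the result is proper because $\M^{ss}$ is
projective. The equation $\phi\wedge\phi=0$ defines a closed invariant
subscheme $\R_{\rm symm}\subset\R$, which classifies the symmetric
families with trivializations. Its good quotient is a closed subscheme
$\M^{ss}_{\rm symm}\subset\M^{ss}$, and the proofs of i)--iii) apply to
it unchanged. The characteristic polynomial is an invariant morphism
$\R_{\rm symm}\to\widehat\P$, which descends to a proper morphism in the
same way. \qed

\subsubsection*{Proof of Theorem~\ref{SemStab}}

For a subspace $U\subset V$, let $\F_U$ be the saturation of
$q(U\otimes\Lambda)$ in $\E$. It is invariant, by Lemma~\ref{Words}~i)
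with $O=K=\C(X)$. So it is the smallest saturated invariant $\F$ with
$U\subset V_\F$. Put
\[
D(U):=\dim U-\rk\F_U\cdot p(n)-e(\F_U)\,\sigma(n).
\]
We have $D(0)=D(V)=0$, because $\F_V=\E$.

Given $\la$, write $\F_k:=\F_{V_k}$. Let $t^\alpha$ and $t^\beta$ be the
lowest powers of $t$ which occur in $\tau\cdot\la(t)$ and in
$\kappa\cdot\la(t)$. Then $\mu(\gamma,\la)=-N(p(n)\alpha+\sigma(n)\beta)$.
Here, $\alpha$ is the least total weight of $r$ weight vectors which $q$
maps to a basis of the generic stalk of $\E$, and $\beta$ is the least
$k$ with $e(\F_k)=1$. Together with $\det\la=1$, this gives
\begin{align*}
\alpha&=\textstyle\sum_kk\,(\rk\F_k-\rk\F_{k-1}),\\
\beta&=\textstyle\sum_kk\,(e(\F_k)-e(\F_{k-1})),\\
0&=\textstyle\sum_kk\,(\dim V_k-\dim V_{k-1}).
\end{align*}
Summation by parts now yields
\begin{equation}\label{weight}
\mu(\gamma,\la)=N\sum_kk\,\bigl(D(V_k)-D(V_{k-1})\bigr)
=-N\sum_kD(V_k).
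\end{equation}
Each $U\ne0,V$ is the only non-trivial step of the filtration of some
$\la$. So $\gamma$ is semistable if and only if $D(U)\le0$ for all such
$U$, and stable if and only if these inequalities are strict.

For saturated invariant $\F$, the inclusions $U\subset V_{\F_U}$ and
$\F_{V_\F}\subset\F$ give
\[
D(U)\le\theta_j(\F_U)\qquad\text{and}\qquad\theta_j(\F)\le D(V_\F).
\]
Thus $\gamma$ is semistable if and only if the marked triple is
sectional semistable. By Proposition~\ref{Sect}, this means that the
triple is semistable and $j$ is bijective. In that case, the two
inequalities and the proposition show that $D(U)=0$ if and only if
$U=V_\F$ for a tight $\F$. Such an $\F$ equals $\F_U$, because $\F(n)$
is globally generated. So the subspaces with $D(U)=0$ correspond
bijectively to the tight subsheaves, compatibly with inclusions. The
assertions on stability and on weight zero now follow from
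\eqref{weight}. \qed

\subsubsection*{Proof of Proposition~\ref{Finite}}

The morphism is injective on closed points. Indeed, $[\tau]$ is the
Pl\"ucker point of $q$ at the generic point of $X$. It determines
$\ker q$, which is saturated, and hence the quotient
$q\colon V\otimes\Lambda\to\E$. The components of $q$ for the words of
length zero and one determine $j$ and $\phi$, since $j(V)$ generates
$\E(n)$. Finally, $[\kappa]$ determines $[\psi]$, and $\xi$ determines
$\eps$.

It remains to prove properness. For separated schemes of finite type
over $\C$, the valuative criterion may be tested on the local ring $A$
of a smooth curve at a closed point. Let $\varpi$ be a uniformizer and
$K$ the field of fractions. Suppose that we are given a $K$-point
$(\E_K,j,\eps,\phi,[\psi])$ of $\R$ whose image extends to an $A$-point
of $Y$. Then $\eps$ and the traces $\Tr\phi_w$, $w\in W_+$, are defined
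over $A$. Multiplying $\psi$ by a power of $\varpi$, we arrange that
$\kappa$ is defined over $A$ and is non-zero modulo $\varpi$. Let
$\iota\colon X_K\to X_A$ be the inclusion and $\eta$ the generic point
of the special fibre. The local ring $O:=\O_{X_A,\eta}$ is a discrete
valuation ring with uniformizer $\varpi$.

\smallskip
\emph{The lattice.}
Let $\E'$ be the image of
$q\colon V\otimes\Lambda\otimes A\to\iota_*\E_K$. It is a torsion free
coherent sheaf on $X_A$ which extends $\E_K$. After trivializing
$\O_X(1)$ at the generic point of $X$, its stalk at $\eta$ is
\[
L=\sum_{w\in W}O\cdot\phi_w(j(V)).
\]
The traces lie in $O$, so Lemma~\ref{Words}~i) gives
$\phi_i(L)\subset L$ for all $i$. The injection
$\G\subset\O_X(m)^{\oplus u}$ splits at the generic point of $X$, and
$\kappa=\psi\circ q$ is defined over $A$. Therefore,
\begin{equation}\label{integral}
\phi(L)\subset L\otimes(\G_A)_\eta,\qquad \psi(L)\subset(\HH_A)_\eta .
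\end{equation}

\smallskip
\emph{The family.}
Put $\E:=\iota_*\E_K\cap(\E')^{\vee\vee}$, inside the sheaf of rational
sections of $\E'$. As a quasi-coherent subsheaf of $(\E')^{\vee\vee}$,
it is coherent and $A$-flat. It contains $\E'$, it extends $\E_K$, and
$\E_\eta=L$. On the regular scheme $X_A$, a rational section belongs to
$(\E')^{\vee\vee}$ if and only if it belongs to $\E'$ at all points of
codimension one. Apart from $\eta$, these points lie in $X_K$. So, on an
open set containing $\eta$, the sections of $\E$ are those sections of
$\iota_*\E_K$ whose germ lies in $L$. In particular, a section of $\E$
with germ in $\varpi L$ is divisible by $\varpi$ in $\E$. This says that
the special fibre $\E_0:=\E/\varpi\E$ is torsion free.

Let $\mathscr A$ be any $A$-flat coherent sheaf on $X_A$ with torsion
free special fibre. A section $s$ of $\iota_*\mathscr A_K$ on an affine
neighbourhood of $\eta$, with germ in $\mathscr A_\eta$, belongs to
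$\mathscr A$. Otherwise, for the least $k>0$ with
$\varpi^ks\in\mathscr A$, the reduction of $\varpi^ks$ would be a
non-zero torsion section of the special fibre. We apply this to
$\E\otimes\G$ and to $\HH_A$. By \eqref{integral}, the maps $\phi$ and
$\psi$ extend to $\E$.

\smallskip
\emph{The special fibre.}
We now have a flat family of marked triples over $A$; the framing of
$\E_0$ is non-zero because $\kappa$ is non-zero modulo $\varpi$. The
special fibre is admissible, as $q$ is surjective at $\eta$ and $J$ is
closed in $\Pic X$. Since $Z$ is separated, its Gieseker point is the
given limit, which lies in $Z^{ss}$. By Theorem~\ref{SemStab}, the
special fibre is semistable and its marking is bijective. By
Proposition~\ref{Sect} and Nakayama's lemma, $j(V)$ generates $\E(n)$.
So the family, together with $\eps$, is an $A$-point of $\R$ which
extends the given $K$-point. \qed

\subsection*{\textsc{An example}}

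The descent argument in \cite[Rem.~1.15]{Sch2} takes into account only
the self-equivalences with $z=1$. The following example shows that
others occur. It also shows, independently of our construction, that
$\FH^s$ need not be representable.

\begin{Ex}\label{Counter}
Let $X$ and $\sigma$ be arbitrary, $\G=\HH=\O_X$, and $P=2P_{\O_X}$.
Over the affine line with coordinate $x$, consider the family
\[
\E=\O_X^{\oplus2},\qquad\eps=x,\qquad
\phi=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\psi=(1,0).
\]
The only saturated invariant subsheaves other than $0$ and $\E$ are the
two eigenlines of $\phi$. The framing is non-zero on both, so both have
$\theta=-\sigma/2$. All members are thus stable, and they are symmetric.
The equivalence $(\rho,z)=(\mathrm{diag}(1,-1),-1)$ takes the member at
$x$ to the member at $-x$. In particular, the member at $0$ is not
rigid.

Suppose that there were a fine moduli space $M$. The classifying
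morphism $f\colon\A^1\to M$ would satisfy $f(-x)=f(x)$. Trivialize the
line bundle $\N$ of the universal family near $f(0)$, and let $a$ and
$b$ be the pullbacks under $f$ of the functions $\eps$ and $\Tr\phi^2$
of that family. They are even functions, regular near $0$. For each $x$
near $0$, there is a $z\in\C^*$ with $a(x)=zx$ and $b(x)=2z^2$. Hence
$b(0)\ne0$ and $2a^2=x^2b$. So $a$ has a simple zero at $0$, which is
impossible for an even function.
\end{Ex}

\end{document}
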